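\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FG}{\mathbf{G}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\bM}{\overline{\mathbf{M}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
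\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\ti}{\tilde}

\begin{document}
\title[Rarefaction wave of the Vlasov-Poisson-Boltzmann system]{A short proof of the global stability of the rarefaction wave of the Vlasov-Poisson-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duan and Liu on the nonlinear stability of the quasineutral rarefaction wave of the Vlasov-Poisson-Boltzmann system for ions. The wave need not be weak, and the potential has different limits at the two far fields. Earlier proofs subtract a correction from the microscopic part of the solution in order to make its dissipation integrable in time. We use no correction. The microscopic part and all space-time derivatives are measured by one quantity $X$, which obeys a damping inequality. Every error in the energy estimates is of order $X^{5/2}$, and this power is integrable although $X^2$ is not. The electric field is handled by an exact relative energy identity. The argument also removes a closeness condition on the Maxwellian that defines the norm.
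\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem}
Rarefaction waves are stable large-time patterns of the Boltzmann equation \cite{LYYZ}. Duan and Liu \cite{DL} showed that they remain stable when the particles are ions moving in their own electric field. The aim of this paper is to prove that theorem by a shorter argument.

The ion distribution $F(t,x,\xi)\geq0$, with $x\in\R$ and $\xi\in\R^3$, and the potential $\phi(t,x)$ solve the Vlasov-Poisson-Boltzmann (VPB) system
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\CT F:=\pa_tF+\xi_1\pa_xF-\pa_x\phi\,\pa_{\xi_1}F=Q(F,F),\\
&-\pa_x^2\phi=\rho-\rho_e(\phi),\qquad \rho=\int_{\R^3}F\,d\xi,
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{data}
F(0,x,\xi)=F_0(x,\xi),\qquad \lim_{x\to\pm\infty}\phi(t,x)=\phi_\pm .
\end{equation}
As $x\to\pm\infty$, $F_0$ tends to the Maxwellians with parameters $[\rho_\pm,u_{1\pm}e_1,\theta_\pm]$, where $e_1=[1,0,0]$ and $\rho_\pm=\rho_e(\phi_\pm)$. The electron density satisfies the following condition.
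\begin{description}
\item[$(\CA)$] $\rho_e$ is smooth on an interval $(\phi_m,\phi_M)$ containing $0$ and $\phi_\pm$, with $\rho_e(0)=1$, $\rho_e>0$, $\rho_e'>0$ and $\rho_e\rho_e''\leq(\rho_e')^2$.
\end{description}
The main example is the Boltzmann relation $\rho_e(\phi)=e^{\phi/A_e}$ with $A_e>0$.

Collisions are those of hard spheres. Writing $\xi',\xi_*'=\frac12(\xi+\xi_*)\pm\frac12|\xi-\xi_*|\sigma$ with $\sigma\in\S^2$, we have $Q(f,g)=Q^+(f,g)-\nu[f]g$, where
\[
Q^+(f,g)=\frac14\int_{\R^3\times\S^2}|\xi-\xi_*|f(\xi_*')g(\xi')\,d\xi_*d\sigma,\qquad
\nu[f]=\pi\int_{\R^3}|\xi-\xi_*|f(\xi_*)\,d\xi_* .
\]
The form $Q^+$ is symmetric. Both $Q^+$ and $\nu$ commute with translations in $\xi$, so Leibniz's rule holds for derivatives in $\xi$ as well as in $t$ and $x$.

\subsection{Macro-micro decomposition around local Maxwellians}
We use $T=\frac23\theta$ in place of the temperature $\theta$, and put $U=[\rho,u,T]$ and $V=[u,T]$. The Maxwellian with state $U$ is
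\[
\FM=\FM_{[\rho,u,\theta]}=\rho(2\pi T)^{-3/2}e^{-|v|^2/2},\qquad v=(\xi-u)/\sqrt T .
\]
Following \cite{LY,LYY}, write $F=\FM+\FG$, where $U(t,x)$ is chosen so that $\FM$ has the same moments $m=\int[1,\xi,|\xi|^2]F\,d\xi$ as $F$. A function whose five moments vanish is called microscopic. All derivatives of $\FG$ in $(t,x,\xi)$ are microscopic.

For a Maxwellian $\mu$ let $\langle f,g\rangle_\mu=\int fg\,\mu^{-1}d\xi$ and $|f|_\mu^2=\langle f,f\rangle_\mu$. Let $\FP_0$ be the $\langle\cdot,\cdot\rangle_\FM$-orthogonal projection onto the span of $\FM,\xi\FM,|\xi|^2\FM$, and let $\FP_1=I-\FP_0$. With $L_\FM g=Q(\FM,g)+Q(g,\FM)$, the kinetic equation reads
\begin{equation}\label{Geq}
\CT\FM+\CT\FG=L_\FM\FG+Q(\FG,\FG).
\end{equation}

\subsection{Macroscopic balance laws}
Subscripts $t,x,\xi_1$ denote derivatives, and $\dot g=g_t+u_1g_x$. Set $p=\rho T$, $s=\frac32\ln T-\ln\rho$, and
\begin{gather*}
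\Pi=\int\xi_1\xi\,\FG\,d\xi,\qquad q=\frac12\int(\xi_1-u_1)|\xi-u|^2\FG\,d\xi,\\
\Sigma=q_x+\Pi\cdot u_x=\frac12\int\xi_1|\xi-u|^2\FG_x\,d\xi .
\end{gather*}
The moments of \eqref{VPB} give
\begin{equation}\label{bal}
\dot\rho+\rho u_{1x}=0,\quad \rho\dot u+(p_x+\rho\phi_x)e_1=-\Pi_x,\quad \tfrac32\rho\dot T+pu_{1x}=\rho T\dot s=-\Sigma .
\end{equation}
Differentiating $\ln\FM$, we also find
\begin{equation}\label{TM}
\begin{split}
\frac{\CT\FM}{\FM}={}&\frac{\dot\rho}{\rho}+\frac{v}{\sqrt T}\cdot\Big[\dot u+\Big(\frac T\rho\rho_x+\phi_x\Big)e_1\Big]+\frac{|v|^2-3}{2T}\,\dot T\\
&+v_1v\cdot u_x+\frac{v_1(|v|^2-3)}{2\sqrt T}\,T_x .
\end{split}
\end{equation}

\subsection{Quasineutral Euler equations and rarefaction waves}
Dropping $\FG$ from \eqref{bal} and imposing $\rho=\rho_e(\phi)$ gives the quasineutral Euler system. In it the electrons exert the pressure $P_e$ defined by $P_e(\rho_e(\phi))=\int_0^\phi\rho_e(z)\,dz$. By $(\CA)$,
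\begin{equation}\label{Pe}
P_e'=\rho_e/\rho_e'>0,\qquad P_e''=\big[(\rho_e')^2-\rho_e\rho_e''\big]/(\rho_e')^3\geq0 .
\end{equation}
The $3$-rarefaction curve $R_3(\rho_-,u_{1-},\theta_-)$ consists of the states with $\rho>\rho_-$ and
\begin{equation}\label{curve}
T=T_-\Big(\frac{\rho}{\rho_-}\Big)^{2/3},\quad u_1=u_{1-}+\int_{\rho_-}^\rho\frac{c(z)}{z}\,dz,\quad\text{where } c(\rho)^2=\tfrac53T+P_e'(\rho).
\end{equation}
We assume that $[\rho_+,u_{1+},\theta_+]$ lies on it. By \eqref{Pe}, the speed $u_1+c$ has a positive derivative in $\rho$ along the curve. Let $w_\pm$ be its values at the two end states. For $w\in[w_-,w_+]$, the state $[\rho,u_1,T,\rho_e^{-1}(\rho)]$ on the curve with speed $w$ is then a smooth function $\Xi(w)$.

The centred rarefaction wave is $[\rho^R,u_1^R,T^R,\phi^R](z)=\Xi(w^R(z))$, where $z=x/t$ and $w^R(z)$ is the point of $[w_-,w_+]$ nearest to $z$. As in \cite{MN86,DL}, it is approximated by the smooth solution $[\bar\rho,\bar u,\bar T,\bar\phi]=\Xi(w(t,x))$ of the quasineutral Euler system, where
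\begin{equation}\label{burgers}
w_t+ww_x=0,\qquad w(0,x)=w_0(x)=\frac{w_++w_-}2+\frac{w_+-w_-}2\tanh(\eps x),
\end{equation}
and $0<\eps\leq1$. We write $\bar U=[\bar\rho,\bar ue_1,\bar T]$, and denote the Maxwellians of the two waves by $\FM^R$ and $\bM$.

\subsection{The main result}
Fix a global Maxwellian $\FM_*=\FM_{[\rho_*,u_*,\theta_*]}$ with
\begin{equation}\label{Mstar}
\tfrac12\theta_+<\theta_*<\theta_- .
\end{equation}
Let $|f|_*=|f|_{\FM_*}$, and let $\|f\|_*$ be the $L^2_x$ norm of $|f|_*$. The space $H^k_*$ consists of the functions whose derivatives in $(x,\xi)$ up to order $k$ have finite $\|\cdot\|_*$. With $\pa^\al=\pa_t^{\al_0}\pa_x^{\al_1}$, define
\[
\CE(t)=\sum_{|\al|+|\be|\leq2}\big\|\pa^\al\pa_\xi^\be(F-\bM)(t)\big\|_*^2 .
\]
The time derivatives in $\CE(0)$ are computed from the equations.

\begin{theorem}\label{main}
Assume $(\CA)$, $\rho_\pm=\rho_e(\phi_\pm)$, $[\rho_+,u_{1+},\theta_+]\in R_3(\rho_-,u_{1-},\theta_-)$ and \eqref{Mstar}. There are $\eps_1>0$ and $C_0>0$, depending only on $\rho_e$, the end states and $\FM_*$, with the following property. If $F_0\geq0$ and
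\[
\CE(0)+\eps\leq\eps_0^2\qquad\text{for some }0<\eps_0\leq\eps_1,
\]
then \eqref{VPB}, \eqref{data} has a unique solution with $F-\bM\in C([0,\infty);H^2_*)$. It satisfies $F\geq0$,
\begin{equation}\label{bound}
\sup_{t\geq0}\CE(t)+\sup_{t\geq0}\sum_{|\al|\leq2}\|\pa^\al(\phi-\bar\phi)(t)\|_{H^1}^2\leq C_0\eps_0^{2/3},
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\sup_{x\in\R}\Big\{\big|F(t,x,\cdot)-\FM^R(x/t,\cdot)\big|_*+\big|\phi(t,x)-\phi^R(x/t)\big|\Big\}=0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{DL}. There the bound is $C_0\eps_0^{2\sigma_0}$ with $0<\sigma_0<1/3$. Moreover, in addition to \eqref{Mstar}, the state of $\FM_*$ must there lie within a distance $\eta_0$ of the wave, where $\eta_0$ comes from a coercivity lemma. Here $\rho_*>0$ and $u_*$ are arbitrary.

\subsection{Literature}
For viscous fluids, the stability of rarefaction waves goes back to Matsumura-Nishihara \cite{MN86,MN92}. Liu-Yu \cite{LY} and Liu-Yang-Yu \cite{LYY} introduced the macro-micro decomposition, and Liu-Yang-Yu-Zhao \cite{LYYZ} used it to treat rarefaction waves of the Boltzmann equation. Duan-Liu added the electric field, first for the Navier-Stokes-Poisson system \cite{DLns} and then for \eqref{VPB} in \cite{DL}, which is the work closest to ours. Later results concern the bipolar system \cite{LWYZ}, planar waves in three dimensions \cite{WW} and Landau collisions \cite{DY,DYY}. To our knowledge, these kinetic results all follow the scheme of \cite{LYYZ}, in which a correction $\overline\FG$, obtained by applying $L_\FM^{-1}$ to a multiple of the gradient of the wave, is subtracted from $\FG$.

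Several of our ingredients are borrowed. From \cite{LYY,LYYZ,DL} we keep the decomposition, the relative entropy weighted by $\bar T$, the use of the Navier-Stokes viscosity, the two weights $\FM^{-1}$ and $\FM_*^{-1}$, and the estimate of $\pa^\al F$ with the multiplier $T\pa^\al F/\FM$. The relative entropy method is due to Dafermos \cite{Da} and DiPerna \cite{Di}. Han-Kwan \cite{HK} used a relative energy for Boltzmann electrons in the quasineutral limit. The cross term for the density comes from Matsumura-Nishida \cite{MNi}. Reading off fluid derivatives from the coefficients of a polynomial in $v$, and the iteration used for local existence, come from Guo \cite{G}. Damping inequalities, which bound a high norm by an exponentially fading memory of a lower one, were developed for relaxation shocks by Mascia-Zumbrun \cite{MZ}; see also \cite{Z}. Our bound on $Q^+$ is a variant of the estimate of Golse-Perthame-Sulem \cite{GPS}, and related bounds without loss of moments are in \cite{GPV,AL}.

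\subsection{Key points of the proof}
The basic obstacle is that $\|\bar U_x\|^2$ decays only like
\[
\om(t)=\frac{\eps}{1+\eps t},
\]
which is not integrable. Since $\FG$ has the size of $U_x$, the same holds for $\FG$. This is the reason for $\overline\FG$ in earlier proofs, and the price is that every nonlinear term must be split into wave and perturbation parts, with derivatives of $L_\FM^{-1}$ to estimate. We proceed as follows.

\begin{itemize}
\item The gradient of the wave, $\FG$ and all space-time derivatives of $F$ are put into a single quantity $X$, with no splitting. All errors in the energy estimates are then $O(X^{5/2})$, by Sobolev's inequality alone.
\item A rough estimate, using no cancellation, gives a functional $Z\sim X^2$ with $Z'+\la Z\lesssim\CD+\om$, where $\CD$ is the dissipation. We multiply this inequality by $Z^{1/4}$. Since $\om^{5/4}$ is integrable, we control $\int X^{5/2}dt$, which closes the argument.
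\item The work of the electric field is computed exactly in \eqref{field}, where the convexity of $P_e$ gives the sign. This replaces the third-order expansion of $\rho_e$ in \cite{DL}. No dissipation estimate for $\phi$ is needed.
\item The second derivatives of $U$ are read off algebraically from \eqref{TM}, so the Navier-Stokes form of the equations is never differentiated.
\end{itemize}

Section \ref{sec2} records the properties of the wave, and Section \ref{sec3} contains the a priori estimates. Local solutions are constructed in Section \ref{sec4}, and Theorem \ref{main} is proved in Section \ref{sec5}. The Appendix contains three lemmas on $Q$ and the Poisson equation. The only result of kinetic theory that we quote without proof is the classical spectral gap of the linearized collision operator.

\medskip
\noindent{\it Notations.} The constants $C$, $\la>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $\rho_e$, the end states and $\FM_*$. The norm and inner product of $L^2_x$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We put $\jx=(1+|\xi|^2)^{1/2}$ and $|f|_\nu=|\jx^{1/2}f|_*$. The $L^2_x$ norms of $|f|_\nu$ and $|f|_\FM$ are $\|f\|_\nu$ and $\|f\|_\FM$, and $H^k_\nu$ is defined like $H^k_*$. The symbols $\pa$ and $\pa^2$ stand for derivatives in $(t,x)$ of order one and two. A tilde denotes the difference from the smooth wave: $\ti U=U-\bar U$, $\ti\phi=\phi-\bar\phi$, and so on.

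\section{Rarefaction waves of the quasineutral Euler system}\label{sec2}

The following bounds are of the type found in \cite{MN86}.

\begin{lemma}\label{wave}
We have $\bar u_x>0$, and $|\pa^\al[\bar U,\bar\phi]|\lesssim w_x$ for $1\leq|\al|\leq3$. Moreover,
\[
\|w_x\|_{L^\infty}+\|w_x\|^2+\|\pa^2[\bar U,\bar\phi]\|_{L^1\cap L^\infty}\lesssim\om,
\]
and $\sup_x|w(t,x)-w^R(x/t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $x=y+tw_0(y)$ and $J=1+tw_0'(y)$. Then $w=w_0(y)$, and
\[
w_x=w_0'/J,\qquad w_{xx}=w_0''/J^3,\qquad w_{xxx}=w_0'''/J^4-3t(w_0'')^2/J^5 .
\]
Since $0<w_0'\lesssim\eps$ and $|w_0''|+|w_0'''|\lesssim w_0'$, we get $0<w_x\lesssim\om$ and $|w_{xx}|+|w_{xxx}|\lesssim w_x$. Also $\|w_x\|_{L^1}=w_+-w_-$, and $\|w_{xx}\|_{L^1}=2\|w_x\|_{L^\infty}$ because $w_{xx}$ changes sign once. The bounds follow from the chain rule and $w_t=-ww_x$. Finally, $x/t=w_0(y)+y/t$, so
\[
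|w(t,x)-w^R(x/t)|\leq\min\big\{|y|/t,\ |w_0(y)-w_{\operatorname{sgn}y}|\big\},
\]
which tends to zero uniformly in $y$.
\end{proof}

By \eqref{Mstar}, we can fix a compact convex set $\CK$ of states, containing the range of $\bar U$ and the end states in its interior, on which $\rho>0$ and $T/2<T_*<T$. For $U\in\CK$, each fixed $k$ and each fixed derivative $D$ in $(U,\xi)$ of any order, including zero,
\begin{equation}\label{weights}
\jx^k\FM^{-1}\lesssim\FM_*^{-1},\qquad |\jx^kD\FM|_*\lesssim1 .
\end{equation}

\section{The a priori estimates}\label{sec3}

Let $[F,\phi]$ be a solution on $[0,t_1]$ with the regularity given by Lemma \ref{local}. That is, each function in the definition of $\CE$ is continuous in time for $\|\cdot\|_*$ and square integrable in time for $\|\cdot\|_\nu$. We make the a priori assumption
\begin{equation}\label{apriori}
\CE(t)+\eps\leq\de^2\qquad(0\leq t\leq t_1),
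\end{equation}
where $\de\leq\de_0$ and $\de_0$ is a small constant. No constant below depends on $\de$, $\eps$ or $t_1$. By Sobolev's inequality, $|\ti U|\lesssim\de$, and so $U\in\CK$.

Let $\CH$ be the finite family of functions
\[
\pa^\al\pa_\xi^\be F\quad(\al\neq0,\ |\al|+|\be|\leq2),\qquad \pa_\xi^\be\FG\quad(|\be|\leq2).
\]
For $h\in\CH$, let $k(h)=|\be|$ be its number of velocity derivatives. Define
\begin{gather*}
X^2=\om+\sum_{h\in\CH}\|h\|_*^2,\qquad X_\nu^2=\om+\sum_{h\in\CH}\|h\|_\nu^2,\qquad \CU=\sum_{1\leq|\al|\leq2}\|\pa^\al U\|,\\
\CD_1=\sum_{1\leq|\al|\leq2}\|\pa^\al\FG\|_\FM^2,\qquad \CD=\|\ti U_x\|^2+\CD_1 .
\end{gather*}

\begin{lemma}\label{basic}
{\rm(i)} We have $\CE+\om\sim\|\ti U\|^2+X^2$, so $X\lesssim\de$. Moreover,
\begin{gather}
\|\pa m\|+\|\pa^2m\|+\|\pa\phi\|_{H^2}+\|\pa^2\phi\|_{H^2}\lesssim\CU\lesssim X,\label{b1}\\
\|\pa^\al\pa^\be_\xi\FG\|_*\lesssim X\quad(|\al|+|\be|\leq2),\qquad \|[\ti U,\ti\phi]\|_{L^\infty}\lesssim\de^{1/2}X^{1/2}.\label{b2}
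\end{gather}
{\rm(ii)} Each $h\in\CH$ solves
\begin{equation}\label{heq}
\CT h-L_\FM h=S_h+R_h,
\end{equation}
where
\begin{gather}
\|\jx^{-1/2}S_h\|_*\lesssim\CU+\sum_{k(h')<k(h)}\|h'\|_\nu,\label{Sh}\\
\|R_h\|_\FM\lesssim X^2,\qquad \|\jx^{-1/2}R_h\|_*\lesssim XX_\nu .\label{Rh}
\end{gather}
If $h=\pa^\al F$, then $S_h=\pa^\al\phi_x\,\FM_{\xi_1}$.
\end{lemma}

\begin{proof}
(i) The vectors $U$ and $m$ are smooth functions of each other. Hence \eqref{weights} gives $\|\pa_\xi^\be(\FM-\bM)\|_*\lesssim\|\ti U\|\lesssim\|F-\bM\|_*$. For $\al\neq0$, Lemma \ref{wave} gives $\|\pa^\al\pa_\xi^\be\bM\|_*^2\lesssim\om$. These two facts prove the equivalence. Next, \eqref{b1} follows from $|\pa^\al m|\lesssim|\pa^\al F|_*$, the chain rule and Lemma \ref{poisson}. It implies $\|\pa^\al\pa_\xi^\be\FM\|_*\lesssim X$ for $\al\neq0$, and thus the bound on $\FG$. For the last bound use $\|g\|_{L^\infty}^2\leq2\|g\|\|g_x\|$.

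(ii) Differentiate \eqref{VPB} if $h$ is a derivative of $F$, and \eqref{Geq} otherwise. Wherever $F$ carries no $(t,x)$-derivative, replace it by $\FM+\FG$. Apart from $\CT h$ and $L_\FM h$, the following terms appear, with $h',h''\in\CH$.
\begin{itemize}
\item[(a)] The term $\pa^\al\phi_x\,\pa_\xi^\be\FM_{\xi_1}$ or $-\pa_\xi^\be\CT\FM$.
\item[(b)] Terms $Q(\pa_\xi^{\be'}\FM,h')$ and $Q(h',\pa_\xi^{\be'}\FM)$ with $\be'\neq0$ and $k(h')<k(h)$.
\item[(c)] The commutator of $\pa_\xi^\be$ with $\xi_1\pa_x$. It is a multiple of $h'_x$, where $h'$ carries at most one derivative and $k(h')<k(h)$.
\item[(d)] Terms $\pa^{\al'}\phi_x\,h'$ with $1\leq|\al'|\leq2$, and terms $Q(h',h'')$ in which one argument carries at most one derivative.
\end{itemize}
Let $S_h$ collect (a)--(c), and let $R_h$ collect (d). If $h'$ carries at most one derivative, then $h'_x$ is a member of $\CH$ with the same value of $k$, up to a term $\pa_\xi^{\be'}\FM_x$ whose norm is $O(\CU)$. With \eqref{b1} and \eqref{Qbound} this proves \eqref{Sh}. It also shows that $\sup_x|h'|_*\lesssim X$ and $\sup_x|h'|_\nu\lesssim X_\nu$ for such $h'$. Since $\|\pa^{\al'}\phi_x\|_{L^\infty}\lesssim X$, \eqref{Rh} follows from \eqref{Qbound}.
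\end{proof}

We will use the following without comment. First derivatives of $U,\phi,\bar U,\bar\phi$ are $O(X)$ in $H^1$, and hence in $L^\infty$. Second derivatives of $\bar U,\bar\phi$ are $O(X^2)$ in $L^1\cap L^2$. Finally, both $X^3$ and $\|[\ti U,\ti\phi]\|_{L^\infty}X^2$ are $O(\de^{1/2}X^{5/2})$.

\subsection{Energy estimates on the macroscopic part}

\begin{proposition}\label{macro}
There is a functional $\CE_1$ with $\|\ti U\|^2\lesssim\CE_1\lesssim\|\ti U\|^2+\eps^2$ such that
\begin{align}
\frac{d}{dt}\CE_1+\la\|\ti V_x\|^2&\leq C\CD_1+C\de^{1/2}X^{5/2},\label{E1}\\
\frac{d}{dt}(\ti u_1,\ti\rho_x)+\la\|\ti\rho_x\|^2&\leq C\big(\|\ti V_x\|^2+\CD_1\big)+C\de^{1/2}X^{5/2},\label{cross}\\
\CU^2&\leq C(\CD+\om+X^4).\label{Ubound}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Zero-order energy estimate.}
With $\Phi(z)=z-1-\ln z$, put
\begin{align*}
\zeta&=\rho\bar T\big[\Phi(\bar\rho/\rho)+\tfrac32\Phi(T/\bar T)\big]=\tfrac32p-\rho\bar T(\ti s+\tfrac52)+\bar p,\\
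\eta&=\zeta+\tfrac12\rho|\ti u|^2\sim|\ti U|^2 .
\end{align*}
The entropy $\bar s$ is constant, and the Euler equations give
\[
\dot{\bar u}=\ti u_1\bar u_x-\tfrac52\bar T_x-\bar\phi_x,\quad \dot{\bar T}=\ti u_1\bar T_x-\tfrac23\bar T\bar u_x,\quad \bar p_t+(\bar u\bar p)_x=-\tfrac23\bar p\bar u_x .
\]
By \eqref{bal}, the quantity $(\eta-\bar p)_t+(u_1(\eta-\bar p))_x$ is the sum of
\begin{align*}
\rho\ti u\cdot\dot{\ti u}&=-\ti u_1p_x+\tfrac52\rho\ti u_1\bar T_x-\rho\ti u_1^2\bar u_x-\rho\ti u_1\ti\phi_x-\ti u\cdot\Pi_x,\\
\tfrac32\rho\dot T-\rho\bar T\dot s&=-pu_{1x}-\ti T\Sigma/T,\\
-\rho(\ti s+\tfrac52)\dot{\bar T}&=\rho(\ti s+\tfrac52)(\tfrac23\bar T\bar u_x-\ti u_1\bar T_x).
\end{align*}
Adding the equation for $\bar p$, we obtain
\begin{equation}\label{entropy}
\begin{split}
\eta_t+\big(u_1\eta+\ti u_1\ti p\big)_x+\Big\{\big(\tfrac23\zeta+\rho\ti u_1^2\big)\bar u_x+\rho\ti s\ti u_1\bar T_x\Big\}\qquad\\
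=-\rho\ti u_1\ti\phi_x-\ti u\cdot\Pi_x-\ti T\Sigma/T .
\end{split}
\end{equation}

The expression in braces is nonnegative. Indeed, let $a_1=\ti\rho/\bar\rho$ and $a_2=\ti T/\bar T$. To leading order, $\zeta=\frac12\bar\rho\bar T(a_1^2+\frac32a_2^2)$ and $\ti s^2=(\frac32a_2-a_1)^2\leq\frac52(a_1^2+\frac32a_2^2)$. Hence $\rho\bar T\ti s^2\leq10\zeta$ for small $\de$. By \eqref{curve}, $\bar T_x=2\bar T\bar u_x/(3c)$ with $c^2\geq\frac53\bar T$. Therefore
\[
|\rho\ti s\ti u_1\bar T_x|\leq\big(\rho\ti u_1^2+\tfrac1{15}\rho\bar T\ti s^2\big)\bar u_x\leq\big(\rho\ti u_1^2+\tfrac23\zeta\big)\bar u_x .
\]

\smallskip
\noindent{\it The electric term.} Let $n=\rho_e(\phi)$ and
\[
\Psi=n\ti\phi-P_e(n)+P_e(\bar\rho)=\int_{\bar\phi}^\phi\big[\rho_e(\phi)-\rho_e(z)\big]dz\sim\ti\phi^2 .
\]
Then $d\Psi=\ti\phi\,dn-(n-\bar\rho)\,d\bar\phi$. Since $\bar\phi_t+\bar u\bar\phi_x=-P_e'(\bar\rho)\bar u_x$, it follows that
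\begin{equation}\label{field}
\ti\phi\big[n_t+(\bar un)_x\big]=\Psi_t+(\bar u\Psi)_x+\big[P_e(n)-P_e(\bar\rho)-P_e'(\bar\rho)(n-\bar\rho)\big]\bar u_x .
\end{equation}
The last term is nonnegative by \eqref{Pe}. Using the continuity equation and then $\rho=n-\phi_{xx}$, we get
\begin{align*}
(\rho\ti u_1,\ti\phi_x)&=\big(\ti\phi,\rho_t+(\bar u\rho)_x\big)=\big(\ti\phi,n_t+(\bar un)_x\big)+\big(\ti\phi_x,\phi_{xt}+\bar u\phi_{xx}\big)\\
&\geq\frac d{dt}\int\big(\Psi+\tfrac12\ti\phi_x^2\big)dx-\tfrac12(\bar u_x,\ti\phi_x^2)+\big(\ti\phi_x,\bar\phi_{xt}+\bar u\bar\phi_{xx}\big).
\end{align*}
The last two terms are $O(X^3)$. We take $\CE_1=\int(\eta+\Psi+\frac12\ti\phi_x^2)\,dx$, which has the stated size by Lemma \ref{poisson}.

\smallskip
\noindent{\it The viscous terms.} For $z=[z',z_4]\in\R^3\times\R$ define the microscopic function
\[
\Gamma z=\Big[z'\cdot\big(v_1v-\tfrac13|v|^2e_1\big)+\frac{z_4}{2\sqrt T}\,v_1(|v|^2-5)\Big]\FM .
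\]
By \eqref{TM}, $\FP_1\CT\FM=\Gamma V_x$. Also $\ti u_x\cdot\Pi+\ti T_xq/T=T\langle\Gamma\ti V_x,\FG\rangle_\FM$. An integration by parts therefore gives
\[
-\int\big(\ti u\cdot\Pi_x+\ti T\Sigma/T\big)dx=\int T\langle\Gamma\ti V_x,\FG\rangle_\FM\,dx+O\big(\|\ti T\|_{L^\infty}X^2\big).
\]
Define a matrix $\Lambda$ by $z\cdot\Lambda\hat z=-T\langle L_\FM^{-1}\Gamma z,\Gamma\hat z\rangle_\FM$. It is positive definite by \eqref{gap}, and it is a smooth function of $T$ alone by \eqref{scaling}. Put $\chi=L_\FM^{-1}\Gamma\ti V_x$. By \eqref{inverse}, $|\jx\chi|_\FM\lesssim|\ti V_x|$. From \eqref{Geq},
\[
T\langle\Gamma\ti V_x,\FG\rangle_\FM=T\langle\chi,L_\FM\FG\rangle_\FM=-\ti V_x\cdot\Lambda V_x+T\langle\chi,\CT\FG-Q(\FG,\FG)\rangle_\FM .
\]
The integral of the last term is $O(\|\ti V_x\|(\CD_1^{1/2}+X^2))$. In the other term write $V_x=\ti V_x+\bar V_x$, and note that
\[
|(\ti V_x,\Lambda\bar V_x)|=|(\ti V,(\Lambda\bar V_x)_x)|\lesssim\|\ti V\|_{L^\infty}X^2 .
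\]
Integrating \eqref{entropy} over $x$ now yields \eqref{E1}.

\medskip
\noindent{\bf Step 2.} {\it Dissipation of $\ti\rho_x$.}
Subtracting the Euler equations from \eqref{bal}, we see that both
\[
\dot{\ti\rho}+\rho\ti u_{1x}\qquad\text{and}\qquad \dot{\ti u}_1+\frac T\rho\ti\rho_x+\ti T_x+\ti\phi_x+\frac{\Pi_{1x}}\rho
\]
are $O(|\ti U||\bar U_x|)$. Since $\frac d{dt}(\ti u_1,\ti\rho_x)=(\dot{\ti u}_1,\ti\rho_x)-(\dot{\ti\rho},\ti u_{1x})$ and $|\Pi_x|\lesssim|\FG_x|_\FM$, we obtain \eqref{cross} with the extra term $(\ti\phi_x,\ti\rho_x)$ on the left. By the Poisson equation, this term equals
\[
\|\ti\phi_{xx}\|^2+\big(\rho_e'(\phi),\ti\phi_x^2\big)+(\bar\phi_{xx},\ti\phi_{xx})+\big([\rho_e'(\phi)-\rho_e'(\bar\phi)]\bar\phi_x,\ti\phi_x\big),
\]
which is at least $-C\de^{1/2}X^{5/2}$.

\medskip
\noindent{\bf Step 3.} {\it The remaining derivatives.}
We have $\|U_x\|^2\lesssim\CD+\om$. By \eqref{bal} and \eqref{ell}, the same bound holds first for $\|U_t\|^2$ and then for $\|\pa\phi_x\|^2$. For the second derivatives, consider the vector
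\[
Y=\Big[\dot\rho,\ \dot u+\Big(\frac T\rho\rho_x+\phi_x\Big)e_1,\ \dot T,\ u_x,\ T_x\Big]\in\R^9 .
\]
By \eqref{TM}, $\CT\FM=\FM\sum_iY_i\,p_i$, where $p_1,\dots,p_9$ are linearly independent polynomials in $\xi$ that depend smoothly on $U$. Differentiating this formula, and then \eqref{Geq}, we get
\begin{align*}
\|\pa Y\|&\lesssim\|\jx^{-1}\pa(\CT\FM)\|_\FM+X^2\\
&\lesssim\big\|\jx^{-1}\big(L_\FM\pa\FG-\pa\FG_t-\xi_1\pa\FG_x\big)\big\|_\FM+X^2\lesssim\CD_1^{1/2}+X^2 .
\end{align*}
Here the quadratic terms were bounded by \eqref{b1}, \eqref{b2} and \eqref{Qbound}. Up to $\pa\phi_x$ and quadratic terms, $\pa Y$ determines $\pa^2U$, as follows. The last four entries give $V_{xx}$ and $V_{xt}$. The $x$-derivative of the second entry then gives $\rho_{xx}$, and that of the first gives $\rho_{xt}$. The $t$-derivatives of the first five entries give $U_{tt}$. This proves \eqref{Ubound}.
\end{proof}

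\subsection{Energy estimates on the microscopic part}
Both estimates of this subsection come from multiplying \eqref{heq} by $Wh$, for a weight $W$ with $0<W\lesssim\FM_*^{-1}$ and $|\CT W|\lesssim\jx\FM_*^{-1}$. This is legitimate, because $\|h\|_\nu$ and $\|\jx^{-1/2}\CT h\|_*$ are square integrable in time, and $\CT(h^2)=2h\CT h$ along the Lipschitz flow of $\CT$. By \eqref{weights},
\begin{equation}\label{TW}
|\CT(\FM^{-1})|+|\CT(T\FM^{-1})|\lesssim X\FM_*^{-1},\qquad |\CT(\FM_*^{-1})|\lesssim X\jx\FM_*^{-1}.
\end{equation}

\begin{proposition}\label{micro}
There are functionals $\CE_2$ and $Z$, with $\|\rho_x\|^2\lesssim\CE_2\lesssim X^2$ and $Z\sim X^2$, such that
\begin{align}
\frac d{dt}\CE_2+\la\CD_1&\leq CX^3,\label{E2}\\
\frac d{dt}Z+\la Z&\leq C(\CD+\om).\label{damping}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Dissipation of $\pa^\al\FG$.}
For $1\leq|\al|\leq2$ put $h=\pa^\al F$, $\psi=\pa^\al\phi$, $\varrho=\pa^\al\rho$, $j=\pa^\al(\rho u_1)$ and $b=\rho_e'(\phi)$. Take $W=T/\FM$. Since $W\FM_{\xi_1}=u_1-\xi_1$, the estimates \eqref{gap}, \eqref{Rh} and \eqref{TW} give
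\[
\frac12\frac d{dt}\iint\frac{Th^2}{\FM}\,dxd\xi+\la\|\FP_1h\|_\FM^2+(\psi_x,j-u_1\varrho)\leq CX^3 .
\]
Here $\FP_1h=\pa^\al\FG+\FP_1\pa^\al\FM$, and $|\FP_1\pa^\al\FM|_\FM\lesssim|\pa U|^2$ because $\FP_1\nabla_U\FM=0$.

We have $\varrho_t+j_x=0$, and $\varrho=-\psi_{xx}+b\psi+r_\al$ by \eqref{linP}, where $\|r_\al\|+\|\pa_tr_\al\|\lesssim X^2$. In particular $\varrho_t\in H^{-1}$ and $\psi_t\in H^1$, and
\begin{align*}
(\psi_x,j)&=(\psi,\varrho_t)=\frac12\frac d{dt}\int(\psi_x^2+b\psi^2)\,dx+\tfrac12(b_t,\psi^2)+(\psi,\pa_tr_\al),\\
-(\psi_x,u_1\varrho)&=-\tfrac12(u_{1x},\psi_x^2)+\tfrac12((u_1b)_x,\psi^2)-(u_1\psi_x,r_\al).
\end{align*}
Except for the time derivative, all terms on the right are $O(X^3)$. Thus \eqref{E2} holds with
\[
\CE_2=\frac12\sum_{1\leq|\al|\leq2}\int\Big\{T|\pa^\al F|_\FM^2+(\pa^\al\phi_x)^2+\rho_e'(\phi)(\pa^\al\phi)^2\Big\}dx .
\]

\medskip
\noindent{\bf Step 2.} {\it The damping inequality.}
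Take the weight $W=\FM_*^{-1}+K\FM^{-1}\sim\FM_*^{-1}$ of Lemma \ref{linear}, and let $h\in\CH$. If $h=\pa_\xi^\be\FG$, then $\FP_0h=0$. Otherwise the five moments of $h$ are constant linear combinations of the entries of $\pa^\al m$. In both cases $\|\FP_0h\|_\FM\lesssim\CU$. Hence \eqref{garding}, \eqref{Sh}, \eqref{Rh} and \eqref{TW} give
\[
\frac d{dt}\iint Wh^2\,dxd\xi+\la\|h\|_\nu^2\leq C\CU^2+C\sum_{k(h')<k(h)}\|h'\|_\nu^2+CXX_\nu^2 .
\]
Multiply by $\kappa^{k(h)}$ and sum over $\CH$. For a small fixed $\kappa>0$, the sums over $h'$ are absorbed on the left. Since $\om'\leq0$, the functional
\[
Z=\om+\sum_{h\in\CH}\kappa^{k(h)}\iint Wh^2\,dxd\xi\sim X^2
\]
satisfies $Z'+\la X_\nu^2\leq C(\CU^2+\om+XX_\nu^2)$. Insert \eqref{Ubound}, and use $X\leq X_\nu$ and $X\lesssim\de$. For small $\de_0$ this gives \eqref{damping}.
\end{proof}

\section{Local existence}\label{sec4}

In this section $f=F-\bM$, and $I=[t_0,t_0+\tau]$ with $\tau\leq1$. Let $\CY^k=C(I;H^k_*)\cap L^2(I;H^k_\nu)$. Let $\CN^k$ be the space of all $S$ with $\jx^{-1/2}S\in L^2(I;H^k_*)$. A small $f$ determines $\phi$ by Lemma \ref{poisson}, and hence it determines $\CT$.

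\begin{lemma}\label{transport}
There is $r_0>0$ with the following property. Let $f\in C(I;H^0_*)$ satisfy $\|f\|_{H^2_*}+\eps^{1/2}\leq r_0$ on $I$, and let $k\in\{0,1,2\}$. For $h_0\in H^k_*$ and $S\in\CN^k$, the problem
\[
\CT h+\nu[F]h=S,\qquad h(t_0)=h_0,
\]
has a unique locally integrable solution, and $\|h\|_{\CY^k}\lesssim\|h_0\|_{H^k_*}+\|S\|_{\CN^k}$. If $h_0\geq0$ and $S\geq0$, then $h\geq0$.
\end{lemma}

\begin{proof}
We have $\|\phi_x\|_{W^{2,\infty}}\lesssim r_0$ by \eqref{ell}, and $\nu[F]\sim\jx$ by \eqref{gain}. The flow of $\CT$ preserves volume and is locally of class $W^{2,\infty}$ in $(x,\xi)$. Existence, uniqueness and positivity follow by integrating along it.

For the estimate we may assume, by density, that $h_0$ and $S$ are smooth with compact support. Then $h$ is a compactly supported $H^2$ function of $(x,\xi)$. Apply each derivative $D$ in $(x,\xi)$ of order at most $k$, multiply by $Dh/\FM_*$, integrate and sum. The term $\nu[F]Dh$ contributes at least $\la\|h\|_{H^k_\nu}^2$. The commutators with $\CT$ contribute $O(\|h\|_{H^k_*}^2)$. So do the terms containing $\pa_\xi^\be\nu[\bM]$ with $\be\neq0$, since these functions are bounded. Every other term not involving $S$ contains $\phi_x$, a derivative of $f$, or an $x$-derivative of $\bM$, and is $O(r_0\|h\|_{H^k_\nu}^2)$ by \eqref{gain} and Sobolev's inequality. Gronwall's inequality completes the proof.
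\end{proof}

\begin{lemma}\label{local}
There are $\de_1,\tau>0$, independent of $t_0\geq0$ and $\eps$, with the following property. If $F(t_0)\geq0$ and $\|f(t_0)\|_{H^2_*}^2+\eps\leq\de_1^2$, then \eqref{VPB} has a unique solution on $I$ with these data, $f\in C(I;H^2_*)$ and $\phi\to\phi_\pm$. It is nonnegative. If also $\CE(t_0)<\infty$, then $\pa^\al\pa_\xi^\be f\in\CY^0$ for $|\al|+|\be|\leq2$.
\end{lemma}

\begin{proof}
Start from $F^0=\bM$, and solve
\[
\CT^nF^{n+1}+\nu[F^n]F^{n+1}=Q^+(F^n,F^n),\qquad F^{n+1}(t_0)=F(t_0),
\]
where $\CT^n$ is built from the potential $\phi^n$ of $F^n$. All iterates are nonnegative, and
\[
\CT^nf^{n+1}+\nu[F^n]f^{n+1}=Q^+(2\bM+f^n,f^n)-\nu[f^n]\bM-\CT^n\bM .
\]
Let $\de_1\leq r\leq r_0/3$, and suppose $\|f^n\|_{\CY^2}\leq r$. By \eqref{gain}, \eqref{ell} and Lemma \ref{wave}, the right side is $O(r)$ in $H^2_*$. Hence $\|f^{n+1}\|_{\CY^2}^2\leq C(\de_1^2+\tau r^2)$. The differences $g^n=F^n-F^{n-1}$ satisfy
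\[
\CT^ng^{n+1}+\nu[F^n]g^{n+1}=Q^+(F^n+F^{n-1},g^n)-\nu[g^n]F^n+(\phi^n-\phi^{n-1})_xF^n_{\xi_1},
\]
so that
\[
\|g^{n+1}\|_{\CY^0}^2\leq C\int_I\big(1+\|f^n\|_{H^1_\nu}^2\big)\|g^n\|_*^2\,dt\leq C(\tau+r^2)\|g^n\|_{\CY^0}^2 .
\]
Fix $r$ and $\tau$ small, and then $\de_1$. The iterates stay in the ball of radius $r$ in $\CY^2$ and converge in $\CY^0$. The limit is a nonnegative solution, and it lies in $\CY^2$ by Lemma \ref{transport}. Any other solution has norm at most $2r$ in $H^2_*$ for a short time after the last moment up to which the two agree. On that time interval the estimate for differences applies, which proves uniqueness.

Now let $\CE(t_0)<\infty$. The equation shows that $\jx^{-1}F_t\in C(I;H^1_*)$ and $F_t\in\CN^1$. In the sense of distributions,
\[
\CT F_t+\nu[F]F_t=2Q^+(F,F_t)-\nu[F_t]F+\phi_{xt}F_{\xi_1}.
\]
By \eqref{gain} with $k=\frac12$ and $k=1$, and by \eqref{ell}, the right side lies in $\CN^1$. Since $F_t(t_0)\in H^1_*$, Lemma \ref{transport} gives $F_t\in\CY^1$. The last equation then shows that $\jx^{-1}F_{tt}\in C(I;H^0_*)$ and $F_{tt}\in\CN^0$. Differentiating it again,
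\begin{align*}
\CT F_{tt}+\nu[F]F_{tt}={}&2Q^+(F,F_{tt})-\nu[F_{tt}]F+\phi_{xtt}F_{\xi_1}\\
&+2Q(F_t,F_t)+2\phi_{xt}F_{t\xi_1}.
\end{align*}
The right side lies in $\CN^0$ for the same reasons, and so $F_{tt}\in\CY^0$.
\end{proof}

\section{Global existence and large time behavior}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{apriori} holds on $[0,t_1]$, with $\eps_0\leq\de\leq\de_0\leq1$. Put
\[
\CR=\eps_0^2+\de^{1/2}\int_0^{t_1}X^{5/2}dt .
\]
Integrate \eqref{E2}, \eqref{E1} and \eqref{cross} in this order, each time using the preceding bounds. Since $|(\ti u_1,\ti\rho_x)|\lesssim\|\ti U\|^2+\CE_2+\om$, we find
\begin{equation}\label{first}
\sup_{[0,t_1]}\|\ti U\|^2+\int_0^{t_1}\CD\,dt\lesssim\CR .
\end{equation}
Next, multiply \eqref{damping} by $Z^{1/4}\lesssim\de^{1/2}$. Young's inequality applied to $\om Z^{1/4}$ gives
\[
\frac d{dt}Z^{5/4}+\la Z^{5/4}\lesssim\de^{1/2}\CD+\om^{5/4}.
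\]
Now $Z(0)\lesssim\eps_0^2$ and $\int_0^\infty\om^{5/4}dt=4\eps^{1/4}\leq4\eps_0^{1/2}$. With \eqref{first} this yields
\[
\int_0^{t_1}X^{5/2}dt\lesssim\eps_0^{1/2}+\de^{1/2}\CR .
\]
Thus $\CR\lesssim(\de\eps_0)^{1/2}+\de\CR$, and so $\CR\lesssim(\de\eps_0)^{1/2}$ if $\de_0$ is small. By \eqref{damping},
\begin{equation}\label{duhamel}
Z(t)\leq e^{-\la t}Z(0)+C\int_0^te^{-\la(t-t')}(\CD+\om)(t')\,dt'\lesssim\CR .
\end{equation}
Combining \eqref{first}, \eqref{duhamel} and Lemma \ref{basic}(i), we obtain a constant $C_1\geq1$ such that
\[
\CE(t)+\eps\leq C_1(\de\eps_0)^{1/2}\qquad(0\leq t\leq t_1).
\]

Choose $\de=(2C_1)^{2/3}\eps_0^{1/3}$, so that the right side equals $\de^2/2$. If $\eps_1$ is small, then $2\eps_0\leq\de\leq\min\{\de_0,\de_1\}$. Hence \eqref{apriori} holds strictly at $t=0$, and it improves itself on every interval $[0,t_1]$ on which it holds. By Lemma \ref{local} and the continuity of $\CE$, the solution is global, unique and nonnegative, and $\CE\leq\de^2$ for all time. The bound on $\ti\phi$ in \eqref{bound} follows from \eqref{b1} and Lemmas \ref{wave} and \ref{poisson}.

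Finally, $\CD$ is integrable on $[0,\infty)$ and $\om\to0$. So \eqref{duhamel} shows that $X(t)\to0$. By Sobolev's inequality,
\[
\sup_x\big\{|F-\bM|_*^2+|\ti\phi|^2\big\}\lesssim\de X(t)\to0 .
\]
Together with the last assertion of Lemma \ref{wave} and \eqref{weights}, this proves \eqref{limit}.
\end{proof}

\section{Appendix}

The three lemmas below do not depend on Sections \ref{sec3}--\ref{sec5}.

\begin{lemma}\label{bilinear}
For every Maxwellian $\mu$ and every $k\geq0$,
\begin{equation}\label{gain}
|\jx^{-k}Q^+(f,g)|_\mu\leq C|f|_\mu|\jx^{-k}g|_\mu,\qquad |\nu[f](\xi)|\leq C\jx|\jx^{-k}f|_\mu ,
\end{equation}
where $C$ depends on $k$ and is locally uniform in the parameters of $\mu$. Consequently, for $U\in\CK$,
\begin{equation}\label{Qbound}
|\jx^{-1/2}Q(f,g)|_*\lesssim|f|_*|g|_\nu,\qquad |Q(f,g)|_\FM\lesssim|f|_*|g|_* .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\nu[f]$ is the Cauchy-Schwarz inequality. For $Q^+$, write $f=\sqrt\mu\,a$ and $g=\jx^k\sqrt\mu\,b$, put $\gamma=\jx^k\sqrt\mu$, and let $z\in L^2(\R^3)$. We may assume $a,b,z\geq0$. Use $\mu(\xi')\mu(\xi_*')=\mu(\xi)\mu(\xi_*)$ and $\langle\xi'\rangle\leq\jx\langle\xi_*\rangle$, and then exchange the velocities before and after the collision. This gives
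\[
\int\frac{Q^+(f,g)\,z}{\jx^k\sqrt\mu}\,d\xi\leq\iint a(\xi_*)b(\xi)\,J(\xi,\xi_*)\,d\xi d\xi_*,\quad J=|\xi-\xi_*|\int_{\S^2}\gamma(\xi_*')z(\xi')\,d\sigma .
\]
The quantity $|\xi-\xi_*|^2\int\gamma(\xi_*')\,d\sigma$ is four times the surface integral of $\gamma$ over a sphere. It is bounded uniformly, because $\gamma$ has Gaussian decay and the part of any sphere inside a ball of radius $R$ has area at most $4\pi R^2$. By the Cauchy-Schwarz inequality in $\sigma$ and the same change of variables,
\[
\iint J^2d\xi d\xi_*\leq C\iiint\gamma(\xi_*')z(\xi')^2\,d\sigma d\xi d\xi_*=4\pi C\|\gamma\|_{L^1}\|z\|_{L^2}^2 .
\]
This proves \eqref{gain}. For \eqref{Qbound}, take $\mu=\FM_*$ and $k=0$, and note that $|g|_\FM\lesssim|\jx^{-1}g|_*$ by \eqref{weights}.
\end{proof}

We quote the following classical theorem of Hilbert and Grad for hard spheres; see \cite[Chapter 7]{CIP}. The operator $L_\FM$, with domain $\{g:|\jx g|_\FM<\infty\}$, is self-adjoint for $\langle\cdot,\cdot\rangle_\FM$. Its kernel is the range of $\FP_0$, and
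\begin{equation}\label{gap}
-\langle L_\FM g,g\rangle_\FM\geq\la|\FP_1g|_\FM^2 .
\end{equation}
The constant is uniform for $U\in\CK$. Indeed, changing variables from $\xi$ to $v$ gives
\begin{equation}\label{scaling}
L_\FM\big(\FM g(v)\big)=\rho\sqrt T\,\FM\,(\mathcal Lg)(v),
\end{equation}
with an operator $\mathcal L$ that does not depend on $U$.

\begin{lemma}\label{linear}
Let $U\in\CK$. For microscopic $g$,
\begin{equation}\label{inverse}
|\jx L_\FM^{-1}g|_\FM\lesssim|g|_\FM .
\end{equation}
Moreover, there is a constant $K>0$ such that, for every $h$ with $|h|_\nu<\infty$,
\begin{equation}\label{garding}
\int\big(\FM_*^{-1}+K\FM^{-1}\big)\,hL_\FM h\,d\xi\leq-\la|h|_\nu^2+C|\FP_0h|_\FM^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nu[\FM]\sim\jx$. By \eqref{gain} and \eqref{weights}, the operator
\[
h\mapsto L_\FM h+\nu[\FM]h=2Q^+(\FM,h)-\nu[h]\FM
\]
is bounded for both $|\cdot|_\FM$ and $|\cdot|_*$. The first bound and \eqref{gap} give \eqref{inverse}. The second gives $\langle L_\FM h,h\rangle_*\leq-\la|h|_\nu^2+C|h|_*^2$. Splitting at $|\xi|=R$, we have $|h|_*^2\leq R^{-1}|h|_\nu^2+C_R|h|_\FM^2$. For large $R$ it follows that
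\[
\langle L_\FM h,h\rangle_*\leq-\tfrac\la2|h|_\nu^2+C|\FP_1h|_\FM^2+C|\FP_0h|_\FM^2 .
\]
Adding a large multiple $K$ of \eqref{gap} removes the middle term.
\end{proof}

\begin{lemma}\label{poisson}
If $\ti\rho\in H^1$ and $\|\ti\rho\|+\eps$ is small, then the Poisson equation has exactly one solution with limits $\phi_\pm$, and $\|\ti\phi\|_{H^2}\lesssim\|\ti\rho\|+\eps$. The function $\ti\phi\in H^2$ depends smoothly on $(t,\ti\rho)\in[0,\infty)\times L^2$, and it is uniformly Lipschitz in $\ti\rho$. For $1\leq|\al|\leq2$, whenever the corresponding derivatives of $\rho$ exist in $L^2$,
\begin{equation}\label{linP}
\big(-\pa_x^2+\rho_e'(\phi)\big)\pa^\al\phi=\pa^\al\rho-r_\al,
\end{equation}
where $r_\al=0$ if $|\al|=1$, and $r_\al=\rho_e''(\phi)\,\pa\phi\,\pa'\phi$ if $\pa^\al=\pa\pa'$. In particular,
\begin{equation}\label{ell}
\|\pa\phi\|_{H^2}\lesssim\|\pa\rho\|,\qquad \|\pa\pa'\phi\|_{H^2}\lesssim\|\pa\pa'\rho\|+\|\pa\rho\|\|\pa'\rho\| .
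\end{equation}
\end{lemma}

\begin{proof}
If $b(x)$ lies between two positive constants, then $-\pa_x^2+b:H^2\to L^2$ is an isomorphism, with bounds depending only on these constants. Apply this with $b=\rho_e'(\bar\phi)$ to
\[
-\ti\phi_{xx}+\rho_e(\bar\phi+\ti\phi)-\rho_e(\bar\phi)=\ti\rho+\bar\phi_{xx}.
\]
Since $\|\bar\phi_{xx}\|\lesssim\eps$, the contraction principle gives the solution, its bound and its dependence on $(t,\ti\rho)$. The difference of two solutions vanishes at infinity and has the same sign as its second derivative, so it is zero. Differentiating the Poisson equation gives \eqref{linP}, and the isomorphism with $b=\rho_e'(\phi)$ gives \eqref{ell}.
\end{proof}

\end{document}
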